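\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\II}{\mathit{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\vspace{.4cm}

{\Large\bf Concave Distance Functions and Hypersurfaces\\[2mm]
with Nonnegative Ricci Curvature in $\HH^{n+1}$}

\vspace{.3cm}
\rule{\textwidth}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Bonini, Ma and Qing: a properly embedded hypersurface of hyperbolic space with nonnegative Ricci curvature and more than one point at infinity is an equidistant hypersurface about a geodesic line. The main observation is that the distance to the hypersurface is a concave function on its inner side. The distance is therefore constant along the line joining two points at infinity, and Hopf's maximum principle finishes the proof. No potential theory, splitting theorem or classification of isoparametric hypersurfaces is needed, and all dimensions $n\geq2$ are treated together.
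\end{abstract}

\section{Introduction}\label{Sec:Intro}

Consider a strictly convex hypersurface in $\HH^{n+1}$, with principal curvatures $0<\kappa_1\leq\dots\leq\kappa_n$. Each condition in the following list implies those above it:
$$
\begin{array}{ll}
\kappa_1\kappa_n\geq1 & \\
\kappa_1(\kappa_2+\dots+\kappa_n)\geq n-1 & \text{\em nonnegative Ricci curvature}\\
\kappa_1\kappa_2\geq1 & \text{\em nonnegative sectional curvature}\\
\kappa_1\geq1 & \text{\em horospherical convexity.}
\end{array}
$$
Conditions of this kind restrict the asymptotic boundary $\partial_\infty\Sigma$ of a complete hypersurface $\Sigma$, that is, its set of limit points on the sphere at infinity. Epstein \cite{Eps} found that a complete, properly embedded, nonnegatively curved copy of $\R^2$ in $\HH^3$ has just one such point. Using subharmonic functions in the plane, Alexander and Currier \cite{AlCu,AlCu2} proved the theorem below under the hypothesis of nonnegative sectional curvature, and they asked about Ricci curvature. Bonini, Ma and Qing settled the Ricci case, for $n\geq3$, in \cite{BMQ2}. As usual, hypersurfaces are smooth, connected and without boundary.

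\begin{maintheorem}
Let $n\geq2$, and let $\Sigma\subset\HH^{n+1}$ be a complete, noncompact, properly embedded hypersurface with nonnegative Ricci curvature. Then $\partial_\infty\Sigma$ has at most two points. If it has two, then $\Sigma$ is an equidistant hypersurface about the geodesic line joining them.
\end{maintheorem}

The proof in \cite{BMQ2}, which is the only earlier one we know of for $n\geq 3$, has two parts. In one, $\Sigma$ is written as a graph over a domain in a horosphere, the height function is shown to be $n$-subharmonic, and nonlinear potential theory gives that $\partial_\infty\Sigma$ has Hausdorff dimension zero. In the other, a disconnected asymptotic boundary is handled by the Cheeger--Gromoll splitting theorem, the Codazzi equations, Currier's characterization of horospheres and Cartan's classification of isoparametric hypersurfaces. Ma and Qing \cite{MQ} later took the theorem as their starting point for a study of the one-ended case. Following Alexander and Currier, they compare $\Sigma$ with hypersurfaces of rotation, including equidistant ones.

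\medskip

The purpose of this note is to replace both parts by two short calculations. The first (Theorem \ref{Thm:Rigidity}) shows that an equidistant hypersurface which touches $\Sigma$ from the inside coincides with $\Sigma$. The second (Theorem \ref{Thm:Concave}) shows that $d=\dist(\cdot,\Sigma)$ is concave inside $\Sigma$. The reason is that $\kappa_n\leq\coth R$ at a point where an inscribed ball of radius $R$ touches $\Sigma$. The first condition in our list then gives $\kappa_1\geq\tanh R$, which is exactly what concavity requires. Now a nonnegative concave function on a line is constant. So any two points of $\partial_\infty\Sigma$, whether or not they lie in the same component, span the axis of an equidistant hypersurface touching $\Sigma$ from the inside. Apart from basic formulas of hyperbolic and submanifold geometry, we use only the Jordan--Brouwer separation theorem and the strong maximum principle for linear operators.

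\medskip

Several ingredients have precedents. Concavity of the distance to the boundary of a convex set is a theorem of Cheeger and Gromoll \cite{CG} when the ambient curvature is nonnegative. In hyperbolic space it fails in general, for example for a half-space. The bounds $\tanh R\leq\kappa_i\leq\coth R$, imposed everywhere with a fixed $R$, are the criterion of Parkkonen and Paulin \cite{PP} for a strictly convex body to be the $R$-neighborhood of a convex set. Our observation is that the Ricci condition supplies these bounds at each nearest point, with $R$ the distance to that point. The use of upper support functions goes back to Calabi \cite{Cal}. Combining inequality \eqref{Eq:Ricci} below with the arithmetic-geometric mean inequality is an idea from the proof of \cite[Theorem 3.1]{BMQ2}, where it is applied to the height function.

\medskip

Embeddedness is used in our argument to define the inside of $\Sigma$. We do not address the question of \cite{AlCu2,BMQ2} about immersed hypersurfaces, whose analogue for sectional curvature is answered in \cite{BMQ1}.

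\section{Contact with an Equidistant Hypersurface}\label{Sec:Rigidity}

This section contains the rigidity argument. From now on $\Sigma$ is as in the Main Theorem; in particular, it is a closed subset of $\HH^{n+1}$. For a local unit normal $\nu$, let $\II(X,Y)=\ip{\nabla^{\HH}_XY}{\nu}$ be the second fundamental form, $A$ the shape operator and $H$ its trace.

\begin{lemma}\label{Lem:Gauss}
There is a global unit normal $\nu$ for which $\II$ is positive definite. Moreover,
\begin{equation}\label{Eq:Ricci}
\II(e,e)\,\big(H-\II(e,e)\big)\geq n-1
\end{equation}
for every unit tangent vector $e$, and $\kappa_1\kappa_n\geq1$.
\end{lemma}

\begin{proof}
The Gauss equation reads $\Ric(e,e)=H\,\II(e,e)-|Ae|^2-(n-1)$. Since $|Ae|^2\geq\II(e,e)^2$, this gives \eqref{Eq:Ricci} for either local normal. In particular $H\,\II(e,e)>0$. Hence the requirement $H>0$ selects a smooth global normal, and $\II>0$ for this choice. Taking for $e$ a principal direction of $\kappa_1$, we get
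$n-1\leq\kappa_1(\kappa_2+\dots+\kappa_n)\leq(n-1)\kappa_1\kappa_n$.
\end{proof}

By the Jordan--Brouwer theorem, the complement of a connected, properly embedded hypersurface in $\HH^{n+1}\cong\R^{n+1}$ has two components, one on each side, and the hypersurface is the boundary of each. (If the two sides lay in one component, some loop would cross the hypersurface exactly once, whereas a contractible loop has intersection number zero mod 2.) Let $U$ be the component of $\HH^{n+1}\setminus\Sigma$ into which $\nu$ points. Thus $\overline U=U\cup\Sigma$, and $-\nu$ points out of $\overline U$.

We will use Hopf's strong maximum principle \cite[Theorem 3.5]{GT} in the following form. {\em Let $a^{ij}$ and $b^i$ be continuous on a connected open subset of $\R^n$, with $(a^{ij})$ positive definite. If a $C^2$ function $u$ satisfies $a^{ij}u_{ij}+b^iu_i\leq0$ and attains its minimum in this set, then $u$ is constant there.}

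\begin{theorem}\label{Thm:Rigidity}
Suppose that $U$ contains a geodesic line $\gamma$, and that the restriction of $r=\dist(\cdot,\gamma)$ to $\Sigma$ attains its minimum $R$. Then $\Sigma$ is the equidistant hypersurface $\{r=R\}$.
\end{theorem}

\begin{proof}
In cylindrical coordinates about $\gamma$ the hyperbolic metric is
$$
dr^2+\cosh^2r\,dt^2+\sinh^2r\,g_{\Sph^{n-1}}.
$$
So, away from $\gamma$, the ambient Hessian $\Hess r$ has the eigenvalues $0<\tanh r<\coth r$, belonging to $\partial_r$, to $\partial_t$ and to the spherical directions respectively. On $\Sigma$, which misses $\gamma$, put $u=r|_\Sigma>0$ and $w=-\ip{\partial_r}{\nu}$. The gradient and Hessian of $u$ in the induced metric satisfy
\begin{equation}\label{Eq:Restrict}
|\nabla u|^2=1-w^2,\qquad \nabla^2u=(\Hess r)|_{T\Sigma}-w\,\II.
\end{equation}

Let $y\in\Sigma$ be any point with $u(y)=R$. Then $\nabla u(y)=0$, so $w(y)=\pm1$. The perpendicular from $\gamma$ to $y$ starts in $U$ and does not meet $\Sigma$ before $y$, so $w(y)=1$. Hence $0<w\leq1$ on a connected coordinate neighborhood $V$ of $y$ in $\Sigma$. The vector field
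$$
\partial_t+w^{-1}\ip{\partial_t}{\nu}\,\partial_r
$$
on $V$ is smooth, nonzero and orthogonal to $\nu$. Let $e_1$ be its normalization, and complete it at each point to an orthonormal basis $e_1,\dots,e_n$ of the tangent space of $\Sigma$. The formula
$$
L\varphi=(n-1)\coth u\;\nabla^2\varphi(e_1,e_1)+\tanh u\,\sum_{i=2}^n\nabla^2\varphi(e_i,e_i)
$$
does not depend on the choice of $e_2,\dots,e_n$, and defines a linear elliptic operator on $V$ with smooth coefficients.

Since $e_1$ lies in the span of $\partial_r$ and $\partial_t$, we have $\Hess r(e_1,e_1)\leq\tanh u$. Also $\Hess r(e_i,e_i)\leq\coth u$ for $i\geq2$. Write $k=\II(e_1,e_1)>0$. The arithmetic-geometric mean inequality and \eqref{Eq:Ricci} give
$$
(n-1)k\coth u+(H-k)\tanh u\geq2\sqrt{(n-1)k(H-k)}\geq2(n-1).
$$
Therefore, by \eqref{Eq:Restrict} and $0<w\leq 1$,
\begin{equation}\label{Eq:Super}
Lu\leq2(n-1)(1-w)\leq2(n-1)(1-w^2)=2(n-1)|\nabla u|^2.
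\end{equation}
This says that $Lu+\ip{b}{\nabla u}\leq0$ for the smooth vector field $b=-2(n-1)\nabla u$. By the strong maximum principle, $u\equiv R$ on $V$.

Thus $\{u=R\}$ is nonempty, open and closed in $\Sigma$, and so $\Sigma\subset\{r=R\}$. The manifold $\{r=R\}\cong\R\times\Sph^{n-1}$ is connected because $n\geq2$. As $\Sigma$ is closed in it and has the same dimension, the two coincide.
\end{proof}

\section{Calculations for the Distance to the Hypersurface}\label{Sec:Distance}

Since $\Sigma$ is noncompact, the difficulty in applying Theorem \ref{Thm:Rigidity} is to know that the minimum is attained. For this we study the continuous function $d=\dist(\cdot,\Sigma)$ on $\HH^{n+1}$. We calculate in the hyperboloid model, where $\ip{\cdot}{\cdot}$ is the Minkowski product and $\cosh\dist(x,y)=-\ip{x}{y}$.

\begin{lemma}\label{Lem:Support}
Let $\sigma$ be a unit speed geodesic with $\sigma(0)\in U$. Then there is a smooth function $\ell$, defined near $0$, such that
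$$
\ell\geq d\circ\sigma,\qquad \ell(0)=d(\sigma(0)),\qquad \ell''(0)\leq0.
$$
\end{lemma}

\begin{proof}
Put $x=\sigma(0)$, $R=d(x)>0$, $c=\cosh R$ and $s=\sinh R$. As $\Sigma$ is closed, it has a point $y$ nearest to $x$. The segment from $y$ to $x$ is orthogonal to $\Sigma$ and, except for $y$, lies in $U$. So, with $\nu=\nu(y)$,
$$
x=cy+s\nu .
$$
If $\beta$ is a curve in $\Sigma$ with $\beta(0)=y$ and $\beta'(0)=\xi$, then $\beta''(0)$ is the sum of $|\xi|^2y+\II(\xi,\xi)\nu$ and a vector in $T_y\Sigma=\{y,\nu\}^\perp$. Hence
\begin{equation}\label{Eq:Beta}
-\ip{x}{\beta''(0)}=c|\xi|^2-s\,\II(\xi,\xi).
\end{equation}
The left side is nonnegative, because $-\ip{x}{\beta}=\cosh\dist(x,\beta)$ has a minimum at $0$. As $\xi$ is arbitrary, $\kappa_n(y)\leq\coth R$, and Lemma \ref{Lem:Gauss} yields
\begin{equation}\label{Eq:Tanh}
\kappa_1(y)\geq\tanh R.
\end{equation}

The space $T_x\HH^{n+1}=x^\perp$ is the orthogonal sum of $T_y\Sigma$ and the line spanned by the unit vector $sy+c\nu$. So we may write
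$$
\sigma'(0)=a(sy+c\nu)+v,\qquad v\in T_y\Sigma,\quad a^2+|v|^2=1.
$$
Choose $\beta$ with $\xi=cv$, and set $\ell(\tau)=\dist(\sigma(\tau),\beta(\tau))$. This function is smooth near $0$, and it satisfies $\ell\geq d\circ\sigma$ and $\ell(0)=R$. Differentiating $\cosh\ell=-\ip{\sigma}{\beta}$ at $0$ gives $s\,\ell'(0)=sa$, so $\ell'(0)=a$. Differentiating twice, and using $\sigma''(0)=x$ and \eqref{Eq:Beta}, gives
$$
s\,\ell''(0)+ca^2=c-2c|v|^2+c^3|v|^2-sc^2\,\II(v,v).
$$
Since $1-a^2=|v|^2$ and $c^2-1=s^2$, this simplifies to
\begin{equation}\label{Eq:Second}
\ell''(0)=c^2\big(|v|^2\tanh R-\II(v,v)\big),
\end{equation}
which is nonpositive by \eqref{Eq:Tanh}.
\end{proof}

\begin{theorem}\label{Thm:Concave}
The function $d$ is concave along every geodesic segment contained in $U$.
\end{theorem}

\begin{proof}
Otherwise there are a unit speed geodesic $\sigma:[\tau_0,\tau_1]\to U$ and an affine function $\lambda$ such that $d\circ\sigma-\lambda$ vanishes at both endpoints and is negative somewhere. For small $\varepsilon>0$, the function $d(\sigma(\tau))-\lambda(\tau)-\varepsilon\tau^2$ then has a minimum at an interior point $\tau_*$. Let $\ell$ be given by Lemma \ref{Lem:Support}, applied at $\tau_*$. Then $\ell(\tau)-\lambda(\tau)-\varepsilon\tau^2$ has a local minimum at $\tau_*$, although its second derivative there is at most $-2\varepsilon$. This is impossible.
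\end{proof}

\begin{remark}
This section uses only $\II>0$ and $\kappa_1\kappa_n\geq1$. These conditions alone do not imply the Main Theorem, since they hold on the tubes about a totally geodesic $\HH^m$ with $2\leq m\leq n-1$. The full Ricci condition is needed only for \eqref{Eq:Super}.
\end{remark}

\section{Concave Functions and Proof of Main Theorem}\label{Sec:Proof}

That $\Sigma$ bounds a convex set is well known (cf.\ \cite{AlCu,BMQ2}). It also follows at once from Theorem \ref{Thm:Concave}, so we include the argument.

\begin{lemma}\label{Lem:Convex}
The set $\overline U$ is convex, and $d$ is concave on $\overline U$.
\end{lemma}

\begin{proof}
The pairs $(x,x')$ for which the segment $[x,x']$ lies in $U$ form a nonempty open subset of $U\times U$. On each such segment $d\geq\min\{d(x),d(x')\}$, by Theorem \ref{Thm:Concave}. This inequality passes to any limit pair in $U\times U$, whose segment therefore misses $\Sigma$ and lies in $U$. So the subset is also closed. Since $U\times U$ is connected, $U$ is convex. Every segment with endpoints in $\overline U$ is thus a limit of segments in $U$, and both assertions follow by continuity.
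\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\partial_\infty\Sigma$ contains two distinct points $p$ and $q$, and let $\gamma:\R\to\HH^{n+1}$ be the geodesic line joining them. Choose $p_j,q_j\in\Sigma$ with $p_j\to p$ and $q_j\to q$. The segments $[p_j,q_j]$ lie in $\overline U$ by Lemma \ref{Lem:Convex}. In the Klein model they are Euclidean segments converging to the chord from $p$ to $q$, so $\gamma$ lies in $\overline U$ as well.

By the same lemma, $d\circ\gamma$ is a nonnegative concave function on $\R$. It is therefore equal to a constant $R$. If $R$ were zero, then $\gamma$ would lie in $\Sigma$ and $\II(\gamma',\gamma')$ would vanish, contrary to Lemma \ref{Lem:Gauss}. Hence $R>0$ and $\gamma$ lies in $U$.

Every point of $\Sigma$ is now at distance at least $R$ from $\gamma$, with equality at a point of $\Sigma$ nearest to $\gamma(0)$. By Theorem \ref{Thm:Rigidity}, $\Sigma$ is the equidistant hypersurface of radius $R$ about $\gamma$. In particular $\partial_\infty\Sigma=\{p,q\}$, which proves both assertions.
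\end{proof}

\end{document}
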